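# Quantum Singularities of Curzon and Weyl Multipole Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Curzon singularity has recently been reported to be regular under the scalar probe of Horowitz and Marolf. We treat the full, non-separable wave equation and prove the opposite. Every Weyl spacetime generated by finitely many point multipoles, charged or uncharged, has infinite deficiency indices in each azimuthal sector. This holds for Klein–Gordon and Dirac fields of any mass. For the Curzon solution of positive mass we also find the sharp threshold at which uniqueness fails. Scalar deficiency vectors growing like $e^{\epsilon/r}$ exist for every $\epsilon>0$, and there are none of subexponential growth. Consequently, the Friedrichs extension is the only self-adjoint extension whose states all grow subexponentially.

## I. Introduction

A naked singularity may spoil predictability for waves as well as for particles. Following Wald [1], Horowitz and Marolf (HM) [2] call a static spacetime quantum mechanically regular if its spatial wave operator is essentially self-adjoint, and singular otherwise.

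The test has mostly been applied where the wave equation separates. Examples are the Levi-Civita metrics [3] and the power-law singularities of Ref. [4], which remain singular under the strict dominant energy condition. Directional singularities of the Zipoy–Voorhees metrics were probed along fixed directions in Ref. [5].

The Chazy–Curzon solution [6] is harder. Its curvature depends on the direction of approach [7], and its apparent point singularity is really a ring [8]. It is the first member of the family [9]

$$ds^2=-N^2dt^2+N^{-2}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right],\qquad N^{-1}=\cosh U-p\sinh U, \tag{1}$$

where $\rho=r\sin\theta$, $z=r\cos\theta$, $P_j=P_j(\cos\theta)$, and

$$U=-\sum_{j=0}^n\frac{a_jP_j}{r^{j+1}},\qquad \gamma=-\sum_{j,l=0}^n\frac{(j+1)(l+1)a_ja_l}{j+l+2}\,\frac{P_jP_l-P_{j+1}P_{l+1}}{r^{j+l+2}},\qquad a_n\ne0. \tag{2}$$

The value $p=1$ gives vacuum, and $p>1$ gives the charged solutions. The spatial slice $\Sigma$ is the unbounded component of $\{r>0,\ N^{-1}>0\}$. The Curzon solution has $n=0$ and $a_0=m$. The higher multipoles also have directional singularities [10].

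Mangut, Gürtuğ and Halilsoy [11] studied the massless scalar field for $n=0$ by restricting its equation to $\theta=\pi/2$. They concluded that the vacuum solution is regular, and that the charged one is singular because of a second singularity at $r_\star=2m/\ln[(p-1)/(p+1)]$. Both conclusions need to be reexamined.

- The norm integral in their Eq. (42) contains $e^{4m/r-m^2/r^2}$ and converges. The lower bound used for it diverges to $-\infty$, which gives no information.
- For $m>0$ one has $r_\star<0$, so the second singularity is absent.
- Setting $\theta=\pi/2$ discards angular derivatives that do not vanish there.

To state our results, define the exponential type of a function at the singularity by

$$\sigma(u)=\inf\Big\{\epsilon>0:\int_{r<1}e^{-2\epsilon/r}|u|^2d^3x<\infty\Big\}\in[0,\infty], \tag{3}$$

where $d^3x$ is the flat measure. The probes are electrically neutral and have any mass $\mu\ge0$.

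**Result 1.** For every metric (1)–(2), both deficiency indices of the spatial Klein–Gordon operator are infinite in every azimuthal sector.

**Result 2.** Let $n=0$, $m>0$ and $p\ge1$. In every sector, the types of the nonzero scalar deficiency vectors fill exactly the interval $(0,\infty]$. The Friedrichs extension is the only self-adjoint extension whose domain consists of functions of type zero.

**Result 3.** For every metric (1)–(2), both deficiency indices of the Dirac Hamiltonian are infinite in every azimuthal sector.

Result 1 reverses the vacuum conclusion of Ref. [11], proves its charged conclusion, and extends both cases to all multipole orders. Result 2 shows that correcting the radial integral would not have sufficed: the radial solutions of Ref. [11] are powers of $r$, and no deficiency vector has power growth. Result 3 answers the question about spinors raised there.

## II. Quantum Singularity Analysis

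Below, $\nabla$ and $\Delta$ are the flat operators of $\mathbb R^3$, and integrals use $d^3x$ unless indicated. We fix a smooth function $0\le\eta\le1$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The radius $r_0$ is small, and $L=\ln(1/r)$.

The Klein–Gordon equation reads $\partial_t^2\psi=-A\psi$. The operator $A$ is defined on $C_c^\infty(\Sigma)$ in $L^2(W\,d^3x)$, where

$$W=N^{-4}e^{2\gamma}.$$

For $\psi=u(\rho,z)e^{ik\varphi}$ with $k\in\mathbb Z$, one finds

$$(A+1)\psi=W^{-1}(-\Delta u+Vu)\,e^{ik\varphi},\qquad V=W\Big(1+\mu^2N^2+\frac{k^2N^4}{\rho^2}\Big). \tag{4}$$

Since $A\ge0$, both deficiency indices of sector $k$ equal the dimension of its part of $\ker(A^*+1)$ [12]. By elliptic regularity this space is

$$\mathcal N_k=\Big\{u:\ ue^{ik\varphi}\in C^\infty(\Sigma),\quad \Delta u=Vu,\quad \int W|u|^2<\infty\Big\}.$$

We call its elements deficiency vectors.

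Let $\mathcal E_k$ be the completion of the test functions of sector $k$ in the norm $\left(\int|\nabla\phi|^2+V|\phi|^2\right)^{1/2}$. Hardy's inequality

$$\int r^{-2}|\phi|^2\le4\int|\partial_r\phi|^2 \tag{5}$$

shows that elements of $\mathcal E_k$ are square integrable near $r=0$ in the flat measure.

Approximate solutions can be corrected to deficiency vectors as follows. Let $f$ be smooth and axisymmetric on $\Sigma$, and let it vanish near each axis point of $\Sigma$. Suppose that, for all test functions $\phi$,

$$\int V|f|^2<\infty,\qquad \Big|\int\bar\phi\,\Delta f\Big|\le C\Big(\int|\nabla\phi|^2\Big)^{1/2}. \tag{6}$$

Then $\phi\mapsto\int\bar\phi(-\Delta f+Vf)$ is bounded on $\mathcal E_k$, so it is represented by some $v\in\mathcal E_k$. The function $(f-v)e^{ik\varphi}$ is orthogonal to the range of $A+1$. Hence

$$u=f-v\in\mathcal N_k. \tag{7}$$

We shall mostly take $f=\chi H$, with $\chi$ a cutoff and $H$ harmonic near its support. In that case

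$$\int\bar\phi\,\Delta f=-\int H\,(2\nabla\chi\cdot\nabla\bar\phi+\bar\phi\,\Delta\chi).$$

By (5), the conditions (6) then follow from

$$\int V|\chi H|^2<\infty,\qquad \int|H|^2\left(|\nabla\chi|^2+r^2|\Delta\chi|^2\right)<\infty. \tag{8}$$

### A. In the case of $r\to0$

We first assume that $p=1$, or that $n=0$ and $m>0$. Then $\Sigma=\mathbb R^3\setminus\{0\}$ and $\ln N=O(r^{-n-1})$. With $\nu=2n+2$, Eq. (2) gives, uniformly in $\theta$,

$$\ln W=-r^{-\nu}\,[h(\theta)+o(1)],\qquad h=(n+1)a_n^2\,(P_n^2-P_{n+1}^2). \tag{9}$$

Let $\theta_0\le\pi$ be the first positive zero of $h$. Appendix A shows that

$$h>0\ \text{ on }(0,\theta_0),\qquad \pi<\nu\theta_0<3\pi. \tag{10}$$

Thus $W$ is extremely small in this sector. We construct harmonic functions that are large in its middle and mild at its edges, in the manner of Mittag-Leffler's entire functions.

Put $\zeta=z+i\rho=re^{i\theta}$. Let $G(w)$ be holomorphic for $\operatorname{Im}w>0$ and bounded on the unit semicircle. For $r<1/2$ and $0<\theta<\pi$, we use a variant of the classical integral representation of axisymmetric potentials [13]:

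$$H=\int_\zeta^{\,i}\frac{G(w)\,dw}{w\sqrt{1-\zeta/w}\,\sqrt{1-\bar\zeta/w}}. \tag{11}$$

The roots are principal. The path runs radially to $e^{i\theta}$ and then along the unit circle.

For fixed $w$, the kernel is a branch of $[(z-w)^2+\rho^2]^{-1/2}$, which is harmonic. It changes sign around $w=\zeta$. So $H$ is half the integral along a loop from $i$ around $\zeta$, and this loop can be held fixed when $\zeta$ varies slightly. Therefore $H$ is harmonic.

The circular part of the path gives a bounded contribution, so

$$H=\int_r^1\frac{G(se^{i\theta})\,ds}{\sqrt{s-r}\,\sqrt{s-re^{-2i\theta}}}+O(1).$$

From $|s-re^{-2i\theta}|\ge(s+r)\sin\theta$ we obtain

$$|H|\le\frac{CL}{\sqrt{\sin\theta}}\Big(1+\max_{r\le s\le1}|G(se^{i\theta})|\Big). \tag{12}$$

Suppose that $G>0$ on a ray $\theta=\theta_c$. Since $\operatorname{Re}(s-re^{-2i\theta})>0$, the integrand there has argument in $(-\pi/4,\pi/4)$. Its modulus is at least $G$. Hence, for $0<\delta<1/2$,

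$$|H(r,\theta_c)|\ge\frac{\delta}{\sqrt2}\min_{r\le s\le r+\delta}G(se^{i\theta_c})-C. \tag{13}$$

Now set $\theta_c=\theta_0/2$. By (10) we may choose $b$ with $\pi/\theta_0<b<\nu$. For $\epsilon>0$, let $H_\epsilon$ correspond to

$$G(w)=\exp\big[\epsilon\,(e^{i\theta_c}/w)^b\big].$$

Equations (12) and (13), with $\delta=r^{b+1}$, give

$$\lim_{r\to0}r^b\ln|H_\epsilon(r,\theta_c)|=\epsilon. \tag{14}$$

Because $\pi<b\theta_0<3\pi$, the part of $[0,\theta_0]$ on which $\cos b(\theta-\theta_c)\ge0$ is a compact subinterval of $(0,\theta_0)$. Choose $\xi\in C_c^\infty(0,\theta_0)$ equal to $1$ near this subinterval, and put $\chi=\eta(r/r_0)\,\xi(\theta)$.

Both conditions (8) hold:

- On the support of $\chi$, for small $r$, we have $V\le e^{-cr^{-\nu}}$ with $c>0$, while $|H_\epsilon|\le e^{Cr^{-b}}$ and $b<\nu$.
- On the support of $\xi'$ we have $|G|\le1$, so $H_\epsilon=O(L)$. Moreover $|\nabla\chi|^2+r^2|\Delta\chi|^2=O(r^{-2})$.

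We thus obtain $u_\epsilon=\chi H_\epsilon-v_\epsilon\in\mathcal N_k$.

Suppose that a nontrivial finite combination $\sum c_ju_{\epsilon_j}$ with distinct $\epsilon_j$ vanishes. Then $\chi\sum c_jH_{\epsilon_j}$ lies in $\mathcal E_k$ and is square integrable near the origin. The mean value property, on balls of radius proportional to $r$, gives $\sum c_jH_{\epsilon_j}=O(r^{-3/2})$ on the ray $\theta=\theta_c$. This contradicts (14) for the largest $\epsilon_j$ that occurs. Consequently $\dim\mathcal N_k=\infty$.

### B. In the case of an outer singular surface

In the remaining cases $p>1$, and either $n\ge1$ or $m<0$. The function $N^{-1}$ has a simple zero at $U=U_\star=\operatorname{artanh}(1/p)$, and $U$ exceeds this value on an open set.

The boundary of $\Sigma$ therefore separates the half-plane $\rho>0$, so it is uncountable there. The critical points of a nonconstant solution of $U_{\rho\rho}+U_\rho/\rho+U_{zz}=0$ in this half-plane are isolated [14]. Hence $\partial\Sigma$ contains a smooth arc $\Gamma$, away from the axis, on which $U=U_\star$ and $\nabla U\ne0$.

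The potential $V=e^{2\gamma}(N^{-4}+\mu^2N^{-2}+k^2\rho^{-2})$ is smooth up to $\Gamma$. So any smooth $f$ supported near an interior point of $\Gamma$ satisfies (6). Elements of $\mathcal E_k$ have zero trace on $\Gamma$, and the deficiency vector (7) therefore has the same trace as $f$. These traces span an infinite-dimensional space. This completes the proof of Result 1.

### C. Curzon case ($n=0$, $m>0$)

Here $e^{m/r}\le N^{-1}\le pe^{m/r}$, and so

$$e^\Phi\le W\le p^4e^\Phi,\qquad \Phi=\frac{4m}r-\frac{m^2\sin^2\theta}{r^2}. \tag{15}$$

The weight is large only in two horns around the axis, in which $\sin^2\theta\lesssim r$.

#### 1. Every positive type occurs

Fix $\epsilon>0$. In (11) take

$$G(w)=\exp\big[\epsilon\, i/w-(i/w)^{4/5}\big],$$

and use the cutoff

$$\chi=\eta(r/r_0)\,\big[1-\eta(r^{-1/4}\sin\theta)\big].$$

The function $G$ satisfies

$$\ln|G(se^{i\theta})|\le\epsilon s^{-1}\sin\theta-s^{-4/5}\cos(2\pi/5). \tag{16}$$

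On the support of $\chi$ we have $\sin\theta\ge r^{1/4}$. Therefore

$$|H|\le Cr^{-1}e^{\epsilon/r},\qquad V\le\exp\left(C/r-m^2r^{-3/2}\right),$$

which gives the first condition in (8).

In the transition region $r^{1/4}\le\sin\theta\le2r^{1/4}$, the right side of (16) is bounded above for all $s\in[r,1]$. So $|H|^2\le Cr^{-1/4}L^2$ by (12). This region has volume $O(r^{5/2})\,dr$, and on it $|\nabla\chi|^2+r^2|\Delta\chi|^2=O(r^{-3})$. The second integral in (8) is thus bounded by a constant plus $C\int_0^1r^{-3/4}L^2\,dr<\infty$.

The resulting vector $u=\chi H-v$ has $\sigma(u)\le\epsilon$. Equation (13), with $\delta=r^2$, gives

$$\liminf_{r\to0}\,r\ln|H(r,\pi/2)|\ge\epsilon.$$

If $\sigma(u)<\epsilon'<\epsilon$, the mean value property on balls of radius $r^2$ would give $|H(r,\pi/2)|\le Cr^{-3}e^{\epsilon'/r}$, a contradiction. Hence $\sigma(u)=\epsilon$.

The same argument shows that the vectors of Sec. II A, for which $b>1$, have infinite type.

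#### 2. Type zero does not occur

Let $u\in\mathcal N_k$ have $\sigma(u)=0$. We prove in four steps that $u=0$.

The function $u$ is locally Lipschitz, and for $k\neq0$ it is locally $O(\rho)$. So $Vu$ is locally integrable, and $\Delta u=Vu$ holds in distributions on $\mathbb R^3\setminus\{0\}$, including the axis. Kato's inequality [12] gives

$$\Delta|u|\ge V|u|. \tag{17}$$

In particular, $|u|$ is subharmonic.

*Step 1: the source $Vu$ is small on each shell.* We claim that

$$M(s):=\int_{s<r<2s}V|u|\longrightarrow0\qquad(s\to0). \tag{18}$$

Put $S=\{s/2<r<4s\}$ and $\delta(s)^2=\int_SW|u|^2$, so that $\delta(s)\to0$. Define $\Theta=\Phi+5\ln r$. By (15), $W$ is comparable to $r^{-5}e^\Theta$.

Where $|\cos\theta|\ge1/2$, we use $\Theta$ in place of $\theta$. After integration over $\varphi$, the volume element is then at most $Cr^4dr\,d\Theta$. Where $|\cos\theta|<1/2$, we have $\Theta\le-m^2/(2r^2)$ for small $r$. It follows that

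$$\int_{S\cap\{\Theta\le2\}}W\le C,\qquad \int_{S\cap\{\Theta\ge1\}}W^{-1}\le Cs^{10}. \tag{19}$$

On $\{\Theta\le2\}$ we have $\rho\ge cr^{3/2}$, and hence $V\le CW$ by (4). By the Cauchy–Schwarz inequality and (19), this region contributes at most $C\delta(s)$ to $M(s)$.

For the remaining region, take $\phi=\kappa(r/s)[1-\eta(\Theta)]$, where $0\le\kappa\in C_c^\infty(1/2,4)$ equals $1$ on $[1,2]$. On the support of $\phi$ we have $\Theta\ge1$, so $\rho\le Cr^{3/2}$. This gives

$$|\nabla\Theta|\le Cs^{-5/2},\qquad|\Delta\Theta|\le Cs^{-4},\qquad|\Delta\phi|\le Cs^{-5}.$$

Equations (17) and (19) now yield

$$\int V|u|\,\phi\le\int|u|\,|\Delta\phi|\le C\delta(s).$$

Since $\phi=1$ where $s<r<2s$ and $\Theta\ge2$, this proves (18).

*Step 2: $u=o(L/r)$.* Define the subtracted Newtonian potential

$$\Pi(x)=\frac1{4\pi}\int_{|y|<r_0}(Vu)(y)\Big(\frac1{|x|}-\frac1{|x-y|}\Big)d^3y.$$

Consider $x$ in a ball $B(x_0,a)$, where $|x_0|=r$ and $a\le r/2$. We split the integral into three parts.

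- For $|y|<r/4$, the kernel is $O(|y|/r^2)$. Summing over dyadic shells gives $O(1/r)$.
- For $|y|>2r$, the kernel is $O(1/r)$. There are $O(L)$ shells, so (18) gives $o(L/r)$.
- For the remaining $y$, the average of $|x-y|^{-1}$ over the ball is at most $3/(2a)$.

Therefore

$$\operatorname*{avg}_{B(x_0,a)}|\Pi|\le C/a+o(L/r). \tag{20}$$

The difference $Y=u-\Pi$ is harmonic and axisymmetric for $0<r<r_0$. It has an expansion

$$Y=Y_0+\sum_{\ell\ge0}b_\ell\,r^{-\ell-1}P_\ell,$$

with $Y_0$ regular at the origin.

From $\sigma(u)=0$ and (20), we have $\int_{s<r<2s}|Y-Y_0|\le C_\epsilon e^{\epsilon/s}$ for every $\epsilon>0$. Projecting on $P_\ell$ at a suitable radius in $(s,2s)$ gives

$$|b_\ell|\le C_\epsilon(2\ell+1)(2s)^{\ell+1}s^{-3}e^{\epsilon/s}.$$

Taking $s=1/(4|w|)$, we see that the entire function $F(w)=\sum b_\ell w^\ell$ obeys $|F(w)|\le C_\epsilon|w|^2e^{4\epsilon|w|}$ for large $|w|$. So $F$ has exponential type zero.

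Next consider the horns $T=\{\sin^2\theta\le r/m\}$. For a small constant $c$, a ball of radius $cr^{3/2}$ centered at a point of $T$ lies in $\{\sin^2\theta\le2r/m\}$, where $W\ge e^{2m/r}$. By the Cauchy–Schwarz inequality, the averages of $|u|$ over these balls stay bounded as $r\to0$. Subharmonicity then gives

$$|u|\le C\quad\text{on }T\cap\{r\le r_0\}. \tag{21}$$

We apply the mean value property of $Y$ to the same balls, centered on the axis. Together with (20), it gives $|Y|\le C|z|^{-3/2}$ on the axis. There $Y-Y_0=|z|^{-1}F(1/z)$, so $F(w)=O(|w|^{1/2})$ for real $w\to\pm\infty$.

By the Phragmén–Lindelöf theorem, an entire function of exponential type zero that is bounded on the real axis is constant [15]. We apply this to $[F(w)-F(0)]/w$, which tends to zero along the real axis, and conclude that $F$ is constant. Thus

$$u=\Pi+Y_0+b_0/r.$$

Subharmonicity of $|u|$ and (20), with $a=r/2$, now give $u=o(L/r)$ uniformly in $\theta$.

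*Step 3: $u$ is bounded near the origin.* The function

$$\Psi=\frac1r\ln\frac{\sin\theta}r$$

is the Kelvin transform of $\ln\rho$, so it is harmonic off the axis. On $\Omega=\{0<r<r_0\}\setminus T$ it satisfies $\Psi\ge L/(3r)$.

For any $\tau>0$, the subharmonic function $|u|-\tau\Psi$ therefore tends to $-\infty$ as $r\to0$ in $\Omega$. By (21), it is bounded above on the rest of $\partial\Omega$ by a constant independent of $\tau$. The maximum principle and the limit $\tau\to0$ show that $u$ is bounded.

*Step 4: $u=0$.* Let $\chi=[1-\eta(r/s)]\,\eta(r/R)$. Integration by parts gives

$$\int|\nabla(\chi u)|^2+\int V\chi^2|u|^2=\int|\nabla\chi|^2|u|^2\le Cs+\frac C{R^2}\int_{r>R}|u|^2.$$

Since $W\to1$ at infinity, the right side tends to zero as $s\to0$ and $R\to\infty$. Hence $u=0$.

#### 3. The distinguished extension

Let $A_F$ be the Friedrichs extension. By (5), every element of its domain has type zero. Since $A_F+1$ is invertible,

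$$\operatorname{Dom}A^*=\operatorname{Dom}A_F+\ker(A^*+1).$$

If $\psi\in\operatorname{Dom}A^*$ has type zero, then so does its component in the kernel, and so does each Fourier mode of that component. These modes vanish by the preceding argument, so $\psi\in\operatorname{Dom}A_F$.

A self-adjoint extension whose domain has only type zero is therefore contained in $A_F$, and hence equals it. This completes the proof of Result 2.

### D. Dirac probe

Let $\alpha_1,\dots,\alpha_4$ be anticommuting Hermitian $4\times4$ matrices with unit square. By conformal covariance, the Dirac Hamiltonian is unitarily equivalent to the Dirac operator of the optical metric

$$W(d\rho^2+dz^2)+X^2d\varphi^2,\qquad X=\rho/N^2,$$

plus the term $\mu N\alpha_4$.

In the diagonal orthonormal frame, we remove the spin connection by writing the spinor as $X^{-1/2}W^{-1/4}f(\rho,z)e^{ik\varphi}$, with $k\in\mathbb Z+\frac12$. This leaves

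$$D_k=-iW^{-1/2}(\alpha_3\partial_z+\alpha_1\partial_\rho)+\frac{kN^2}\rho\alpha_2+\mu N\alpha_4\quad\text{in }L^2(W^{1/2}d\rho\,dz). \tag{22}$$

A smooth spinor that vanishes near each axis point of $\Sigma$ belongs to the adjoint domain if $f$ and $D_kf$ have finite norm. For such spinors the boundary form is

$$\omega(g,f)=i\langle g,D_kf\rangle-i\langle D_kg,f\rangle=\int\big[\partial_z(g^\dagger\alpha_3f)+\partial_\rho(g^\dagger\alpha_1f)\big]d\rho\,dz. \tag{23}$$

By von Neumann's decomposition [12], both deficiency indices are infinite if $\omega$ has positive definite and negative definite subspaces of arbitrarily large dimension.

**The metrics of Sec. II A.** Set $\theta_c=\theta_0/2$ and $q(\theta)=\cos\nu(\theta-\theta_c)$. By (10), $q$ is negative at both ends of $[0,\theta_0]$, where $h$ vanishes.

Choose $c>0$ so small that $4cq<h$ throughout $(0,\theta_0)$. Then choose $\xi\in C_c^\infty(0,\theta_0)$ equal to $1$ except in small neighborhoods of the ends, in which $h+4cq<0$. Put

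$$\chi=\eta(r/r_0)\,\xi(\theta),\qquad y=(e^{i\theta_c}/\zeta)^\nu,\qquad G_j=\zeta^{-1/2}y^{-j}e^{cy}\quad(j\ge0).$$

Take a unit spinor $e_+$ with $(\alpha_3+i\alpha_1)e_+=0$, and let $e_-=\alpha_3e_+$. Define

$$f_j=\chi G_je_+,\qquad g_j=\chi\overline{G_j}\,e_-.$$

The derivative part of (22) annihilates $G_je_+$ and $\overline{G_j}e_-$, so it acts only on $\chi$. By (9), the integrands for the norms of these spinors and of their potential terms are bounded by

$$\exp\{r^{-\nu}[2cq-h/2+o(1)]\}.$$

The integrands containing $\xi'$ are bounded by

$$\exp\{r^{-\nu}[2cq+h/2+o(1)]\}.$$

Both exponents are negative on the relevant supports. So $f_j$ and $g_j$ lie in the adjoint domain.

Since $e_\pm^\dagger\alpha_1e_\pm=e_\pm^\dagger\alpha_3e_\pm=0$, we have $\omega(f_j,f_l)=\omega(g_j,g_l)=0$. For the mixed entries, Stokes' theorem gives

$$\omega(g_j,f_l)=i\lim_{s\to0}\int_{|\zeta|=s}\xi^2G_jG_l\,d\zeta=-\frac{2\pi}\nu\,\frac{(2c)^{j+l}}{(j+l)!}. \tag{24}$$

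To evaluate the limit, note that $G_jG_l\,d\zeta=-\nu^{-1}y^{-j-l-1}e^{2cy}dy$. As $\theta$ increases, $y$ runs clockwise around a large circle, up to arcs in a closed subsector of $\operatorname{Re}y<0$. Those arcs contribute exponentially little, and the residue at $y=0$ gives (24).

By Kronecker's theorem, a Hankel matrix has finite rank only if its generating series is rational [16]. The series for (24) is a multiple of $e^{2cx}$, so the rank is infinite. On the span of finitely many $f_j$ and $g_j$, the form $\omega$ is block off-diagonal. Its numbers of positive and negative squares both equal the rank of the block, and these ranks are unbounded.

**The metrics of Sec. II B.** Let $d=U_\star-U$. Near $\Gamma$, the weight $W^{1/2}$ is comparable to $d^2$, and $\mathcal D=W^{1/2}D_k$ has smooth coefficients. The matrix $Z=-i(\alpha_3\partial_zd+\alpha_1\partial_\rho d)$ is invertible there.

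For any smooth spinor $f_0$ supported near an interior point of $\Gamma$, put

$$f=f_0-d\,Z^{-1}\mathcal Df_0.$$

Then $\mathcal Df=O(d)$, so $D_kf$ has finite norm, and $f$ has the same boundary values as $f_0$. Equation (23) becomes

$$\omega(g,f)=\int_\Gamma g^\dagger(n_z\alpha_3+n_\rho\alpha_1)f\,dl,$$

where $(n_z,n_\rho)$ is the outward unit normal. The matrix in this integral has both eigenvalues $\pm1$, and the boundary values are arbitrary. This completes the proof of Result 3.

## III. Discussion

The HM probe does not heal the Curzon singularity. Charge, field mass, angular momentum, higher multipoles and spin one half all leave this conclusion unchanged. A coupling to the Ricci scalar has no effect either, since that scalar vanishes for the metrics (1).

The mechanism is the factor $e^{2\gamma}$ in the norm. It is so small in a sector approaching $r=0$ that waves with an essential singularity become normalizable. The vacuum equations force this sector to be wide enough to carry such waves. For the Curzon solution, the infinite deficiency is consistent with the extended ring found by Scott and Szekeres [8].

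A restricted form of the regularity proposed in Ref. [11] does survive. For $m>0$, the scalar dynamics is unique among extensions whose states grow more slowly than every $e^{\epsilon/r}$. This restriction amounts to a boundary condition, and it is sharp: deficiency vectors appear as soon as any positive $\epsilon$ is allowed.

We have not treated Maxwell probes or sources with infinitely many multipoles. The latter include the Schwarzschild exterior, whose operator is essentially self-adjoint, so a classification of all Weyl metrics must allow for exceptions.

## Appendix A: Width of the sector $h>0$

We prove (10). The expansion $P_n=1-n(n+1)\theta^2/4+O(\theta^4)$ gives

$$h=(n+1)^2a_n^2\theta^2+O(\theta^4).$$

Also $h(\pi)=0$. So $\theta_0$ exists, and $h>0$ on $(0,\theta_0)$.

The vacuum equations $\gamma_\rho=\rho(U_\rho^2-U_z^2)$, $\gamma_z=2\rho U_\rho U_z$ and $\Delta U=0$ imply

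$$\gamma_{\rho\rho}+\gamma_{zz}=-|\nabla U|^2.$$

We apply this identity to the pure multipole $U=-a_nP_nr^{-n-1}$, for which $2\gamma=-hr^{-\nu}$. The result is

$$h''+\nu^2h=2a_n^2\big[(n+1)^2P_n^2+(\partial_\theta P_n)^2\big]>0.$$

Multiplying by $\sin(\pi\theta/\theta_0)$ and integrating by parts over $(0,\theta_0)$ gives

$$\Big(\nu^2-\frac{\pi^2}{\theta_0^2}\Big)\int_0^{\theta_0}h\,\sin\frac{\pi\theta}{\theta_0}\,d\theta>0.$$

Hence $\nu\theta_0>\pi$.

For $n=0$ we have $\nu\theta_0=2\pi$. For $n\ge1$, we have $h\le0$ at the first zero of $P_n(\cos\theta)$, which lies below $\pi/(n+\frac12)$ by Bruns' inequality [17]. Therefore

$$\nu\theta_0<\frac{(2n+2)\pi}{n+\frac12}\le\frac{8\pi}3<3\pi.$$
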